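\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\piece}[2]{G\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{One-Way Trail Orientations of Mixed Graphs:\\ A Characterisation and a Near-Linear Time Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can the trails of a mixed graph be directed so that the result is strongly connected? Aamand, Hjuler, Holm and Rotenberg [ICALP 2018] answered this for undirected graphs, where $2$-edge connectivity is the exact condition and linear time suffices. For mixed graphs they gave a sufficient condition and a polynomial algorithm, and asked for an exact condition and a linear time algorithm.

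We give the exact condition. A strong trail orientation exists if and only if the underlying graph has no bridge and there is no \emph{barrier}, a two-coloured tree of regions with too few undirected edges between them. Using this, we find a strong trail orientation of a mixed graph, or decide that there is none, in deterministic $\OO(m\log^4 m)$ time. The earlier algorithm takes quadratic time. We also show that a cheapest $k$-arc-connected trail orientation of a mixed graph can be found in polynomial time for every $k$.
\end{abstract}

\section{Introduction and motivation}

A town wants all its streets to be one-way, with every address still reachable from every other. Some streets are one-way already. Each of the others runs past several junctions and must get a single direction along its whole length. So we are given a mixed multigraph whose undirected edges are partitioned into trails, and we want to direct the trails so as to make it strongly connected.

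If every trail is a single edge, this is possible exactly when the mixed graph is strongly connected and has no bridge \cite{Robbins,BT}, and an orientation can be found in linear time \cite{CGT}. Aamand, Hjuler, Holm and Rotenberg \cite{AHHR} proved that both facts remain true for arbitrary trails, provided that no street is one-way at the start. They also showed that this proviso is needed. In a small version of their example, the path $a,b,c$ is one trail and there are arcs from $a$ to $b$ and from $c$ to $b$. Both $a$ and $c$ need the trail to point towards them.

For mixed graphs they proved a sufficient condition and derived a polynomial algorithm from it. They left two problems open: to find a natural necessary and sufficient condition, and to find a linear time algorithm. We know of no later progress on either.

We solve the first problem in Theorem~\ref{thm:char}. Suppose the town can be divided into black and white regions, arranged in a tree with $t$ borders, so that the existing one-way streets cross borders only from black to white, and every trail begins and ends in the same colour. Each border needs a crossing from white to black, and every trail crosses equally often in the two directions. So the trails must cross at least $2t$ times. We prove that, bridges aside, a failure of this count is the only obstruction. The theorems of Robbins and of Boesch and Tindell, and the main theorem of \cite{AHHR}, are special cases.

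We solve the second problem up to a polylogarithmic factor. Theorem~\ref{thm:alg} gives a deterministic $\OO(m\log^4m)$ time algorithm for mixed graphs with $m$ edges and arcs. We do not reach linear time. Finally, Theorem~\ref{thm:k} treats higher connectivity and costs.

\paragraph{Earlier methods}
The algorithm of \cite{AHHR} for mixed graphs directs one trail at a time, and looks for an edge of forced direction after each. With the linear time algorithm for strong bridges \cite{ILS}, this costs $\OO(m)$ per trail and $\OO(m^2)$ in all. Their linear time algorithm uses the cactus of $2$-edge cuts and is specific to undirected graphs. From their paper we use the sufficient condition, and the idea of splitting the problem at a cut that only one arc enters.

Frank \cite{Frank82,Frank96} treated ordinary orientations of mixed graphs as submodular flows, with tree-like families of cuts as obstructions. Section~\ref{sec:k} adapts his formulation to trails. Our algorithm uses the local search of Chechik et al.\ \cite{CHILP}, path-based depth-first search \cite{Gabow}, interleaved searches as in \cite{ES}, and nested contractions in the spirit of Edmonds' branching algorithm \cite{Edmonds}. The main difficulty is that a directed cycle cannot simply be contracted, since reversing a trail later may destroy it. The characterisation tells us when such damage can be repaired.

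\section{Preliminaries}

An \emph{instance} is a mixed multigraph $G=(V,A\cup E)$ with a partition of $E$ into trails. We call the members of $A$ \emph{arcs} and those of $E$ \emph{edges}, and we ignore loops. An \emph{orientation} directs each trail consistently from one end to the other, and is regarded as a digraph containing $A$. It is \emph{strong} if it is strongly connected, and $G$ is \emph{feasible} if it has a strong orientation. To \emph{fix} a trail is to direct it and move its edges to $A$. A digraph is \emph{rooted} at $r$ if $r$ reaches every vertex, and \emph{co-rooted} at $r$ if every vertex reaches $r$. Reversing all directions turns each definition or statement into its \emph{mirror image}.

A \emph{cut} is a set $X$ with $\emptyset\ne X\subsetneq V$, and $\bar X=V\setminus X$. We write $d(X)$ for the number of edges crossing $X$. We write $\rho_O(X)$ for the number of arcs of an orientation $O$ that enter $X$, and similarly $\rho_A(X)$. These functions are submodular. A cut is \emph{closed} if $\rho_A(X)=0$. The instance is \emph{free} if $d(X)\geq2$ for every closed cut $X$. The instance $G/X$ is obtained by contracting $X$ to a vertex. Contraction preserves both feasibility and freeness.

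\begin{theorem}[\cite{AHHR}]\label{thm:free}
Every free instance is feasible.
\end{theorem}

Let $[a\in X]$ be $1$ if $a\in X$ and $0$ otherwise. If $O'$ arises from $O$ by reversing a directed trail from $a$ to $b$, then
\begin{equation}\label{eq:rev}
\rho_{O'}(X)=\rho_O(X)+[a\in X]-[b\in X].
\end{equation}

\begin{observation}\label{obs:root}
Let $O$ be rooted at $s$, and let $O'$ arise by redirecting some trails. If $s'$ reaches $s$ and all vertices of these trails in $O'$, then $O'$ is rooted at $s'$.
\end{observation}
Indeed, a path of $O$ from $s$ is unchanged after its last vertex on a redirected trail.

Part (a) of the next lemma is from \cite{AHHR}.

\begin{lemma}\label{lem:glue}
Let $X$ be a cut of a digraph $D$ such that exactly one arc enters $X$ or exactly one arc leaves $X$. Suppose that $D/\bar X$ is strong.
\begin{enumerate}
\item[(a)] If $D/X$ is strong, then so is $D$.
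\item[(b)] If $D/X$ is rooted at $r\notin X$, then so is $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $Y\in\{X,\bar X\}$ with $\rho_D(Y)=1$. Suppose $U$ is a cut with $\rho_D(U)=0$, and with $r\notin U$ in case (b). If $U\cap Y=\emptyset$ or $U\cup Y=V$, let $U'=U$. Otherwise, by submodularity, no arc enters one of the cuts $U\cap Y$ and $U\cup Y$, and we call that cut $U'$. In all cases $U'$ is a cut of $D/X$ or of $D/\bar X$ that no arc enters. This proves (a). In case (b), $U'$ can contain $r$ only if $U'=U\cup\bar X$. Then it is a cut of $D/\bar X$, so we again have a contradiction.
\end{proof}

Section~\ref{sec:char} proves the characterisation, Section~\ref{sec:k} deals with higher connectivity, and Section~\ref{sec:alg} gives the algorithm.

\section{The generalised Robbins' theorem revisited}\label{sec:char}

\begin{definition}
A \emph{barrier} is a partition of $V$ into $t+1\ge 2$ nonempty \emph{regions}, together with a tree on the regions, properly coloured black and white, such that:
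\begin{enumerate}
\item[(B1)] every edge and arc has its ends in the same region or in adjacent regions, and every arc between two regions goes from black to white;
\item[(B2)] the two ends of every trail have the same colour;
\item[(B3)] fewer than $2t$ edges have their ends in different regions.
\end{enumerate}
The $t$ pairs of adjacent regions are the \emph{borders}.
\end{definition}

Each border divides $V$ in two, and the side containing its black region is a closed cut. In the example from the introduction, the black regions $\{a\},\{c\}$ and the white region $\{b\}$ form a barrier.

\begin{theorem}\label{thm:char}
An instance is feasible if and only if its underlying graph has no bridge and it has no barrier.
\end{theorem}
\begin{proof}
A strong digraph has no bridge. Given a barrier, a strong orientation would direct an edge from white to black at each border. By (B2) it directs equally many edges from black to white, contradicting (B3).

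Conversely, let $G$ be bridgeless and infeasible. We find a barrier by induction on the number of trails. By Theorem~\ref{thm:free} there is a closed cut $X$ with $d(X)\le1$. If $d(X)=0$, colour $X$ black and $\bar X$ white, and we are done.

Otherwise one edge $e$ crosses $X$, and its trail $P$ has ends $a\notin X$ and $b\in X$. Let $G'$ be obtained by fixing $P$ from $a$ to $b$. Every other trail lies on one side of the cut. So by Lemma~\ref{lem:glue}(a), $G'/X$ or $G'/\bar X$ is infeasible. The two cases are mirror images, so assume the first. The instance $G'/X$ is bridgeless and has fewer trails, and hence it has a barrier. Let $x$ be the vertex representing $X$, and let $W$ be its region.

By (B1), a directed walk of arcs changes region at most once. If $P$ stays in $W$, replacing $x$ by $X$ gives a barrier of $G$. So suppose that $P$ changes region exactly once. Then $a$ is black and $W$ is white.

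The only arc entering $x$ is $e=ux$, and no edge meets $x$. Since $e$ is not a bridge, some arc leaves $x$. All such arcs end in $W$, so $W\neq\{x\}$. Remove $x$ from $W$.
\begin{itemize}
\item If $u\in W$, add $X$ as a new black region adjacent to $W$. There is one more border, and the undirected trail $P$ contributes two more crossing edges.
\item If $u\notin W$, add $X$ to the black region of $u$, which is adjacent to $W$. Now $P$ lies within that region, and the numbers of borders and crossing edges are unchanged.
\end{itemize}
In both cases the arcs leaving $X$ go from black to an adjacent white region, and both ends of $P$ are black. So we have a barrier of $G$.
\end{proof}

If $A=\emptyset$ and $G$ is $2$-edge connected, every border is crossed by two edges, so there is no barrier. If all trails are single edges, (B2) says that no edge crosses a border, so a strongly connected mixed graph has no barrier. These are the special cases mentioned in the introduction.

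The following consequence drives the algorithm. When trails are fixed at a single vertex, feasibility reduces to reachability from and to that vertex.

\begin{lemma}\label{lem:one}
Let $G$ be free, and let $G'$ be obtained by fixing some trails that each have an end at a vertex $\omega$. Suppose $G'$ has an orientation rooted at $\omega$. Then $G'$ is feasible if either
\begin{enumerate}
\item[(i)] at most one of the fixed trails starts at $\omega$, or
\item[(ii)] $G'$ has an orientation co-rooted at $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
A free instance has no bridge. Suppose that $G'$ has a barrier with $t$ borders, and let $W$ be the region of $\omega$. By freeness, at least two edges of $G$ cross each border. A fixed trail changes region at most once, and only at a border of $W$. So at least two edges of $G'$ cross each border not at $W$.

Suppose first that $W$ is white, and take an orientation of $G'$ rooted at $\omega$. Consider one branch of the tree at $W$. Let $X$ be the union of its regions, excluding $W$. Let $t'$ be its number of borders, including the one at $W$. Among the edges of $G'$, let $p$ be directed into $X$ and $q$ out of $X$. As $X$ is closed, $p\geq1$. On the $t'$ borders, let $\alpha$ edges be directed from white to black and $\beta$ from black to white. Then
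\[
\alpha+\beta\ge 2(t'-1)+p+q .
\]
Cut the trails at their visits to $W$. A resulting segment in this branch contributes $1$ to $\beta-\alpha$ if it starts black and ends white, and at most $0$ otherwise. A segment of the first kind begins its trail. By (B2) it cannot also end its trail, so its last edge leaves $X$. Hence $\beta\le\alpha+q$.

It follows that $2\alpha\geq 2t'-1$, so $\alpha\ge t'$. Summing over the branches, at least $t$ edges are directed from white to black. By (B2) at least $2t$ edges cross borders, contradicting (B3).

So $W$ is black. Under (ii), the mirror image of the same argument gives a contradiction. Under (i), at most one fixed trail changes region, since such a trail must start at $\omega$. Then at least $2t-1$ edges of $G'$ cross borders. This number is even by (B2), which again contradicts (B3).
\end{proof}

\section{Extension to higher connectivity}\label{sec:k}

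An orientation $O$ is \emph{$k$-arc-connected} if $\rho_O(X)\ge k$ for every cut $X$.

\begin{theorem}\label{thm:k}
Given an instance, an integer $k\geq 1$, and a rational cost for each direction of each trail, we can find a cheapest $k$-arc-connected orientation, or decide that none exists, in polynomial time. One exists whenever $2\rho_A(X)+d(X)\geq 2k$ for every cut $X$.
\end{theorem}
\begin{proof}
Take any orientation $O$, in which the trail $P$ runs from $a_P$ to $b_P$. Let $x_P=1$ mean that $P$ is reversed. By \eqref{eq:rev}, the $k$-arc-connected orientations are the integer solutions of
\[
0\le x\le1,\qquad \sum_P x_P\bigl([b_P\in X]-[a_P\in X]\bigr)\le\rho_O(X)-k\quad\text{for all cuts }X.
\]
The left side is the net flow into $X$ in the digraph with one arc $a_Pb_P$ for each trail. The right side is integral and submodular on crossing pairs of cuts. The theorem of Edmonds and Giles \cite{EG} states that such a system defines an integral polytope.

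Separation is a minimum cut computation: give each arc of $A$ capacity $1$, each arc of $P$ capacity $1-x_P$, and its reverse capacity $x_P$. So an optimal vertex can be found in polynomial time \cite{GLS}. Finally, at $x=\frac12$ the constraint for $X$ reads $\rho_A(X)+d(X)/2\geq k$.
\end{proof}

For $k=1$ the last statement is Theorem~\ref{thm:free}. For $A=\emptyset$ it can also be derived from Nash-Williams' odd-vertex pairing theorem \cite{NW}; see \cite{KS} for arguments of that kind.

\section{Near-linear time algorithm}\label{sec:alg}

The algorithm repeatedly splits an instance into independent instances that are smaller by a constant factor. There are three steps. First we split off the parts where a direction is forced, which leaves a free instance. Next we show how to split a free instance when we know an orientation that is almost strong. Finally we reduce the general case to that one. Until the proof of Theorem~\ref{thm:alg} we assume that the input is feasible.

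For $X\subseteq V$, let
\[
\size(X)=10|X|+\#\{\text{arcs inside }X\}+2\,\#\{\text{edges inside }X\},
\]
and let $N=\size(V)$ be the size of the instance at hand.

Let $X$ be a closed cut that every trail crosses at most once, and let $Q$ be a trail crossing it. The \emph{piece} $\piece XQ$ is $G/\bar X$, with $Q$ fixed into $X$ and all other crossing trails fixed out of $X$. The vertex representing $\bar X$ is its \emph{outer vertex}. We use the same notation for the mirror image, where $\bar X$ is closed and only $Q$ leaves $X$. We store at most two parallel arcs between the outer vertex and any other vertex. A piece therefore has size at most $1.2\,\size(X)+11$.

A \emph{hint} is an orientation $O$ together with vertices $s,t$ such that
\[
\rho_O(U)+[s\in U]-[t\in U]\geq1\quad\text{for every cut }U.
\]
Every cut that $O$ does not enter then contains $s$ and avoids $t$. In particular $O$ is strong if $s=t$. Hints are preserved by contraction, and by discarding parallel arcs beyond the second. By \eqref{eq:rev} we may reverse a trail running from $s$ to $b$ and replace $s$ by $b$. Likewise we may reverse a trail running from $a$ to $t$ and replace $t$ by $a$. Taking the mirror image exchanges $s$ and $t$.

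We store doubly linked incidence lists with their lengths, separately for each direction and for $A$ and $E$. To contract a set we delete its inner edges and arcs, concatenate the lists, and relabel the original vertices of all its members but the largest. In each procedure below, relabelling takes $\OO(N\log N)$ time in total.

\subsection{Forced cuts}

A cut is \emph{in-forced} if it is closed and exactly one edge crosses it. It is \emph{out-forced} if its complement is in-forced. The \emph{weight} of a forced cut is $w(X)=\size(X)+1$. The cut is \emph{light} if $w(X)$ is less than half the size of the current instance. In a feasible instance some arc also crosses each forced cut, so one of its two sides is light. The following search is that of \cite{CHILP}, adapted to our weights.

\begin{lemma}\label{lem:local}
Given a vertex $a$ of a feasible instance and a budget $\Delta$, we can find in $\OO(\Delta)$ time a light in-forced cut of weight at most $\Delta$ containing $a$, if there is one.
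\end{lemma}
\begin{proof}
View each edge as two opposite arcs, and give each vertex the weight $10$ plus its in-degree. The weight of an in-forced cut is then the sum of the weights of its vertices. Search depth-first backwards from $a$ until the discovered weight $M$ exceeds $2\Delta$ or all vertices are discovered. Let $y$ be a lowest vertex of the search tree whose subtree weighs more than $M/2$.

Suppose $X$ is a cut as required, so $w(X)<M/2$. The search can leave $X$ along only one arc. So all discovered vertices outside $X$ lie in the subtree hanging from that arc, and this subtree weighs more than $M/2$. If $y$ were in $X$, its subtree, being heavier than $X$, would properly contain this subtree. Hence $y\notin X$. The tree path $\Pi$ from $y$ to $a$ thus enters $X$ once and never leaves it.

Temporarily add the reverse of each arc of $\Pi$, and delete those arcs of $\Pi$ that came from edges. Now no arc enters $X$. Compute the set $U$ of vertices that reach $a$, giving up if its weight exceeds $\Delta$. If $X$ exists, then $U\subseteq X$. Conversely, suppose $y\notin U$. Then $\Pi$ never leaves $U$, so it enters $U$ exactly once. Every arc that entered $U$ has been deleted, so $U$ is in-forced. We return $U$ if it avoids $y$ and is light.
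\end{proof}

\begin{lemma}\label{lem:forced}
In $\OO(N\log N)$ time, a feasible instance can be split into one free instance and some feasible pieces of size at most $0.6N+11$, so that any strong orientations of these combine to a strong orientation. Given a hint, we also obtain hints for all of them.
\end{lemma}
\begin{proof}
To \emph{split} at a light in-forced cut $X$ crossed by the trail $P$, we output $\piece XP$, fix $P$ into $X$, and contract $X$. Out-forced cuts are treated by the mirror image. Both resulting instances are feasible, and their solutions combine by Lemma~\ref{lem:glue}(a). If the hint directs $P$ out of $X$, then $s\in X$ and $t\notin X$. So $P$ starts at $s$ in $G/X$ and ends at $t$ in $G/\bar X$, and we may reverse it in both hints.

A split takes $\OO(w(X))$ time, apart from relabelling and from fixing $P$, which happens only once per trail. It lowers the size by at least $w(X)-10\geq w(X)/11$. So the cuts at which we split have total weight $\OO(N)$.

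\emph{Forced edges stay forced.} Let the edge $e$ cross an in-forced cut $U$, and suppose $e$ is still an edge after a split at an in-forced cut $X$. Then $e$ has no end in $X$. If $U\cap X=\emptyset$, then $U$ stays in-forced. Otherwise $U\cap X$ and $U\cup X$ are closed cuts. By feasibility and submodularity exactly one edge crosses each, and for $U\cup X$ this edge is $e$. So $e$ still crosses a forced cut, in the same direction. The mirror image covers out-forced $X$.

\emph{Phases.} We work in phases $\Delta=1,2,4,\dots$, the last having $\Delta\ge N$. At the start of a phase, every light forced cut will have weight more than $\Delta/2$. We first compute the list $L$ of edges that cross forced cuts, with their directions. These are given by the strong bridges of the digraph in which each arc is doubled and each edge is replaced by two opposite arcs. So this takes $\OO(N)$ time \cite{ILS}.

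For each $e\in L$ that is still an edge we run a \emph{cascade}. Apply Lemma~\ref{lem:local} and its mirror image at the two ends of $e$, doubling the budget until a light forced cut is found, and split at it. This removes or fixes $e$. Let $a$ and $b$ be the start and end of the trail just fixed, in the contracted instance.

Now look for a light in-forced cut containing $a$ or a light out-forced cut containing $b$, with budgets $1,2,4,\dots,\Delta$. If one is found, split at it. In the first case replace $a$ by the start of the newly fixed trail, and in the second replace $b$ by its end. Repeat until both searches fail with budget $\Delta$.

Throughout the cascade, one directed walk of arcs from $a$ to $b$ contains all remaining vertices created and arcs fixed in the cascade. An in-forced cut meeting this walk contains $a$, and an out-forced cut meeting it contains $b$. So after the cascade, every light forced cut of weight at most $\Delta$ avoids the walk. It was therefore a light forced cut of the same weight before the cascade, and by induction at the start of the phase.

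This has two consequences. First, such a cut has its edge in $L$, so none is left at the end of the phase. In particular the final instance has no forced cut, and being feasible it is free. Second, the first cut of each cascade has weight more than $\Delta/2$, which pays for the failed searches that end the cascade. By doubling, all other searches cost $\OO(w(X))$ for each cut $X$ found. The total time is $\OO(N\log N)$.
\end{proof}

\subsection{Gates}

From now until Theorem~\ref{thm:alg}, $G$ is free.

\begin{definition}
A \emph{source gate} is a closed cut $X$, crossed at most once by each trail, such that for every crossing trail $Q$ the piece $\piece XQ$ has an orientation rooted at its outer vertex. A \emph{sink gate} is the mirror image.

A \emph{state} consists of disjoint gates, each labelled as a source or a sink gate and contracted to a vertex, and an orientation of the contracted instance, such that:
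\begin{enumerate}
\item[(S1)] exactly one arc enters each source gate and exactly one arc leaves each sink gate; the trail of this arc is the \emph{key} of the gate;
\item[(S2)] there is no cyclic sequence of gates of the same kind in which the key of each has its other end at the next.
\end{enumerate}
The uncontracted vertices are \emph{ordinary}.
\end{definition}

In a state, a trail can meet gates only at its ends. At least two trails cross each gate, since $G$ is free. By Lemma~\ref{lem:one}(i) applied to $G/\bar X$, every piece of a gate $X$ is feasible. To \emph{fill} a gate is to undo its contraction, using a strong orientation of the piece given by its key. By Lemma~\ref{lem:glue}, filling preserves being strong and being rooted at an ordinary vertex.

A \emph{source component} of a digraph that is not strong is a strong component that no arc enters. \emph{Sink components} are the mirror image. We identify a set of vertices of a state with the subset of $V$ that it represents.

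\begin{lemma}\label{lem:grow}
Every source component $K$ of a state is a source gate.
\end{lemma}
\begin{proof}
No arc of the state enters $K$. So $K$ is closed, and each crossing trail leaves it once. Let $Q_0$ be such a trail. As long as $Q_i$ starts at a source gate, let $Q_{i+1}$ be the key of that gate. By (S2) this stops at some $Q_h$, whose start $c\in K$ is ordinary or a sink gate.

Contract $\bar K$ to a vertex $\omega$. The result is rooted at $c$. Reverse $Q_0,\dots,Q_h$. They now form a walk from $\omega$ to $c$, so the new orientation is rooted at $\omega$ by Observation~\ref{obs:root}. Condition (S1) still holds at every gate other than $c$, possibly with a new key. Fill these gates. If $c$ is ordinary, we are done.

If $c$ is a sink gate, then $Q_h$ was its key and now nothing leaves $c$. So $\omega$ reaches all other vertices without passing through $c$. Orient the inside of $c$ by taking a strong orientation of its piece for $Q_h$ and reversing $Q_h$. By Observation~\ref{obs:root}, all of $c$ is then reachable from outside.
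\end{proof}

\begin{lemma}\label{lem:hint}
Given a hint for $G$, we can find in $\OO(N\log N)$ time a strong state whose gates have size at most $N/2$, together with hints for the pieces given by their keys.
\end{lemma}
\begin{proof}
Let $(O,s_0,t_0)$ be the hint. We maintain source gates $y_1,\dots,y_j$, sink gates $z_1,\dots,z_l$, and ordinary vertices $s=y_{j+1}$ and $t=z_{l+1}$, such that:
\begin{itemize}
\item the state is obtained from $O$ by contracting the gates and reversing their keys;
\item $y_1$ represents $s_0$, and the key of $y_i$ runs from $y_{i+1}$ to $y_i$;
\item $z_1$ represents $t_0$, and the key of $z_i$ runs from $z_i$ to $z_{i+1}$.
\end{itemize}
Initially $j=l=0$. By the rules for hints, the state with $s,t$ is a hint for the contracted instance.

Suppose the state is not strong. Then the vertices reaching $s$ form a source component that avoids $t$, and the vertices reached from $t$ form a sink component that avoids $s$. These are disjoint, so one has size at most $N/2$ in $G$. Interleave the two searches until one has finished with a set of size at most $N/2$. If instead a search reaches every vertex, the state is strong and we stop.

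By symmetry, say we have found the source component $K$. For some $i$, the source gates outside $K$ are $y_1,\dots,y_i$. By Lemma~\ref{lem:grow} we may contract $K$ to a new source gate, which becomes $y_{i+1}$ and the last in the sequence.

\emph{Case 1: $K$ contains a sink gate.} Then the sink gates in $K$ are $z_1,\dots,z_h$ for some $h$, and the key of $z_h$ leaves $K$. Restore the keys of $z_h,\dots,z_l$ to their directions in $O$. Now (S1) holds, and both vertices of the hint are at $K$. So the state is strong and we stop.

\emph{Case 2: $K$ contains no sink gate.} Then no key crosses $K$, except that of $y_i$ if $i>0$. Reverse a crossing trail $Q$ that is not a key, and let $s$ be its end outside $K$. This end is not a source gate, since $Q$ would have been its key. If it is ordinary, the invariant holds and we continue. If $s=z_h$, restore the keys of $z_h,\dots,z_l$ to their directions in $O$. Now (S1) holds and both vertices of the hint are at $z_h$, so we stop with a strong state.

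The searches in each step are paid for by the vertices and arcs that are contracted, apart from one final search. Before the last step, each trail is reversed at most once. This gives the time bound.

It remains to find the new hints. Let $O^*$ be the orientation of $G$ that agrees with the final state, and with $O$ on the trails inside gates. Put a charge $+1$ at $s_0$ and a charge $-1$ at $t_0$. For each trail on which $O^*$ differs from $O$, put $-1$ at its start in $O$ and $+1$ at its end in $O$. By \eqref{eq:rev}, $\rho_{O^*}(U)$ plus the charge in $U$ is at least $1$ for every cut $U$. By construction, each final gate contains either no charges or exactly one of each sign. The charges outside it therefore sum to zero, and $O^*$ gives a hint for its piece.
\end{proof}

\subsection{Instances without a hint}

\begin{lemma}\label{lem:sweep}
Let $O$ be an orientation of $G$ rooted at $r$. In $\OO(N\log N)$ time we can compute a sequence of states, all rooted at $r$, that starts with $O$ and ends with a strong state. Each step contracts a sink component $Z\not\ni r$ to a sink gate, and reverses one trail entering $Z$ whose other end is ordinary. Just before this reversal, all but at most one of the trails crossing $Z$ are directed as in $O$.
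\end{lemma}
We call this sequence a \emph{sweep}.
\begin{proof}
We run a path-based search from $r$. The visited vertices are partitioned into classes $C_1\ni r,\dots,C_h$, each strongly connected by traversed arcs. The only traversed arcs between classes are one from each $C_i$ to $C_{i+1}$. A move traverses a new arc with its tail in $C_h$. If its head is unvisited, the head becomes a new class. If its head is in $C_i$, we merge $C_i,\dots,C_h$.

We impose one rule. After an arc of a trail, we must traverse the next arc of that trail, if it exists and is new. So whenever the rule does not apply, the traversed arcs of each trail form a final segment of it.

Suppose no move is possible. If $h=1$, then $C_1$ contains every vertex, because the state is rooted at $r$, and we are done. Otherwise $Z=C_h$ is a sink component, and so a sink gate by the mirror image of Lemma~\ref{lem:grow}. At least two trails enter $Z$, but only one traversed arc does. So some entering trail $Q$ has no traversed arc before it is inside $Z$. We find one by keeping, for each class, a list of the untraversed trail arcs with their heads in it.

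Contract $Z$ and reverse $Q$. The traversed arcs that remain are unchanged. So $r$ still reaches $Z$ and all of $Q$, and by Observation~\ref{obs:root} the orientation is rooted at $r$. The search must now traverse $Q$ to its end.

Thus at each contraction, all previously reversed trails are fully traversed. It follows that at most one of them crosses $Z$, and that $Q$ is not one of them. The other end of $Q$ is ordinary, as otherwise $Q$ would have been a key. So (S1) and (S2) are preserved. Each trail is reversed at most once and each arc is traversed at most once, which gives the time bound.
\end{proof}

\begin{corollary}\label{cor:rooted}
Starting from any orientation of $G$ and any vertex $r$, we can compute an orientation rooted at $r$ in $\OO(N\log N)$ time.
\end{corollary}
\begin{proof}
Add an arc from every other vertex to $r$, and run the mirror image of the sweep. The added arcs do not help to reach anything from $r$, or from the outer vertex of a piece. So the gates found are source gates of $G$, and the last state is rooted at $r$ without the added arcs.

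To stay rooted when undoing the contraction of a source gate, it is enough to use an orientation of its piece that is rooted at the outer vertex. Indeed, the whole gate is then reached from its only entering arc. So we can apply the construction in Lemma~\ref{lem:grow} recursively, from the outermost gates inwards.

To find the gate at which a trail $Q_i$ of that construction starts, we walk up the forest of nested gates from its starting vertex. All gates passed will receive the key $Q_i$, so by storing the walk we pass each gate only once. With one direction bit per trail, undoing all contractions takes $\OO(N)$ time.
\end{proof}

\begin{lemma}\label{lem:general}
A strong orientation of $G$ can be found in $\OO(N\log N)$ time, plus the time to solve
\begin{itemize}
\item feasible pieces of pairwise disjoint cuts of size at most $N/2$, and
\item at most one feasible instance with a hint, obtained from $G$ by contracting and fixing.
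\end{itemize}
\end{lemma}
\begin{proof}
Choose $r$, compute an orientation $O$ rooted at $r$, and run the sweep. If all gates have size at most $N/2$, we fill the gates of the last state and are done. Otherwise we stop at the first sink component $R$ of size more than $N/2$, before any trail is reversed for it. For every sink component $Z$ found so far, including $R$,
\begin{equation}\label{eq:star}
\text{$G/Z$ has an orientation rooted at $r$ in which no arc leaves $Z$.}
\end{equation}
To see this, take the state in which $Z$ was found, contract $Z$, and fill the other gates. We only need this orientation to exist, and do not compute it.

\emph{Outside $R$.} Let $v_R$ be the vertex of $G/R$ representing $R$. We look for a trail $Q$ such that $G/R$ has an orientation rooted at $v_R$ in which only $Q$ leaves $v_R$.

Run Corollary~\ref{cor:rooted} on $G/R$ with root $v_R$, starting from $O/R$. This orientation is rooted at $r$, and by Lemma~\ref{lem:sweep} at most one of its arcs leaves $v_R$. If the mirrored sweep reverses no trail with an end at $v_R$, then exactly one trail leaves $v_R$ in the output, and we take it as $Q$.

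Otherwise let $X_1,\dots,X_h$ be the source gates it contracts and $Q_1,\dots,Q_h$ the trails it reverses, up to the first trail $Q_h$ with an end at $v_R$. We take $Q=Q_h$. To justify this, let $s_0=r$ and let $s_i$ be the end of $Q_i$ outside $X_i$. By induction and Observation~\ref{obs:root}, $s_{i-1}\in X_i$ and the $i$th state is rooted at $s_i$.

Now start from the orientation in \eqref{eq:star} for $R$. For $i=1,\dots,h$, redirect the trails meeting $X_i$ according to a rooted orientation of the piece of $X_i$ for $Q_i$. By Observation~\ref{obs:root} the result is rooted at $s_i$. Any trail at $v_R$ that crosses $X_i$, other than $Q_i$, is directed out of $X_i$ and hence into $v_R$. So the final orientation is rooted at $s_h=v_R$, and only $Q_h$ leaves $v_R$.

By Lemma~\ref{lem:one}(i), the piece $\piece{\bar R}Q$ is feasible, and $\size(\bar R)<N/2$. We solve it. By Lemma~\ref{lem:glue}(a), it remains to solve the piece $\piece RQ$ of the sink gate $R$.

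\emph{Inside $R$.} Return to the state in which $R$ was found, and let $v$ be the first vertex of $Q$ in $R$.

Suppose first that $v$ is ordinary. Contract $\bar R$ to $\omega$, and reverse just the arc $\omega v$ of $Q$. Since $R$ is strongly connected and another trail enters it, this digraph is strong. No arc at a gate has changed, so it stays strong when we fill the gates inside $R$. Now reverse the rest of $Q$, from $v$ to its end $b$. By \eqref{eq:rev} we have a hint with $s=b$ and $t=v$ for the feasible instance $\piece RQ$, and we solve that instance.

Suppose instead that $v$ is a gate $Z$, with key $P$. Note that $Z\neq R$, and that $P$ lies inside $R$. Form $J$ from $G$ by fixing the trails crossing $R$ into $R$, fixing the trails crossing $Z$ into $Z$, and contracting $\bar R\cup Z$ to $\omega$. The two rules agree on trails that cross both cuts, and $Q$ disappears in the contraction.

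Make the same contraction in the state, and fill the other gates inside $R$. The result is strong, and it agrees with the fixed trails of $J$ except on $P$. Reversing $P$ gives a hint for $J$. This orientation is co-rooted at $\omega$ by the mirror image of Observation~\ref{obs:root}.

The instance $J$ also has an orientation rooted at $\omega$. Take the one from \eqref{eq:star} for $Z$, contract, and redirect the trails crossing $R$ to start at $\omega$. So $J$ is feasible by Lemma~\ref{lem:one}(ii). We solve $J$ and the piece $\piece ZQ$.

In $\piece RQ/Z$, the arc of $Q$ is the only arc leaving $Z$ and the only arc entering the outer vertex. Contracting it gives $J$. So with the solution of $J$, each of the other vertices is reached from the outer vertex and reaches $Z$, and this digraph is strong. Lemma~\ref{lem:glue}(a) now gives a strong orientation of $\piece RQ$.
\end{proof}

\subsection{The running time}

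\begin{theorem}\label{thm:alg}
Given a connected instance with $m$ edges and arcs, we can find a strong orientation, or decide that there is none, in deterministic $\OO(m\log^4m)$ time.
\end{theorem}
\begin{proof}
Assume first that the input is feasible. We use two recursive procedures, both of which solve instances of size at most $100$ by brute force.
\begin{itemize}
\item \textsc{Repair} takes an instance with a hint. It applies Lemma~\ref{lem:forced}, applies Lemma~\ref{lem:hint} to the free instance that remains, and calls itself on all the pieces.
\item \textsc{Solve} takes an instance without a hint. It applies Lemma~\ref{lem:forced} and then Lemma~\ref{lem:general}. It calls itself on all the pieces, and calls \textsc{Repair} on the instance with a hint.
\end{itemize}
Correctness follows from these lemmas. In both procedures, a call of size $N$ recurses on pieces of size at most $0.6N+11$. So both recursions have depth $\OO(\log m)$.

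Consider either recursion, started on an instance of size $N_0$ with $n$ vertices and $p$ trails. For now, ignore the calls from \textsc{Solve} to \textsc{Repair}. A call passes each trail unfixed to at most one piece. The trail $Q$ of a piece $\piece XQ$ is passed unfixed to none, and it plays this role for at most two pieces. So the whole recursion creates at most $2p$ pieces. Each piece accounts for at most two new vertices, so every level has at most $n+4p$ vertices in total.

An edge or arc of a piece that does not meet its outer vertex belongs to no other piece of the same call. At the outer vertex there are $\OO(1)$ arcs per vertex of the piece. So the total size grows by $\OO(n+p)$ from one level to the next. A call of size $N$ takes $\OO(N\log m)$ time, and the whole recursion takes time
\[
\OO\bigl((N_0+(n+p)\log m)\log^2m\bigr).
\]

For \textsc{Solve} this is $\OO(m\log^3m)$. The instances that one level of \textsc{Solve} passes to \textsc{Repair} have total size $\OO(m\log m)$, and $\OO(m)$ vertices and trails in total. By the same bound they cost $\OO(m\log^3m)$ together. Summing over the levels gives $\OO(m\log^4m)$.

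On an arbitrary input, we run \textsc{Solve} for this many steps and test whether it has produced a strong orientation. If it fails or runs out of time, the input is infeasible.
\end{proof}

\section{Open problems}

The question from \cite{AHHR} of whether mixed graphs can be handled in linear time remains open. Two of our logarithmic factors come from the nested recursions, one from the phases in Lemma~\ref{lem:forced}, and one from the arcs copied at outer vertices. We do not know how to achieve linear time even for deciding whether a barrier exists.

For $k\geq2$, Theorem~\ref{thm:k} gives a polynomial algorithm, and linear programming duality gives certificates of infeasibility. Can these certificates be made as simple as barriers, and is there a near-linear time algorithm for trail orientations for each fixed $k$?

\end{document}
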